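\documentclass{llncs}

\usepackage{amssymb,amsmath}

\newtheorem{observation}{Observation}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\pagestyle{plain}

\title{Contracting to a Bipartite Graph in Single-Exponential Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The {\sc Bipartite Contraction} problem asks whether a graph with $n$ vertices and $m$ edges can be made bipartite by contracting at most $k$ edges. Heggernes, van 't Hof, Lokshtanov, and Paul showed that it is fixed parameter tractable, and Guillemot and Marx reduced the dependence on $k$ to $2^{O(k^2)}$. We give a deterministic algorithm with running time $2^{O(k)}(n+m)$. We also prove that the problem has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. This answers the two questions left open in these papers. The algorithm rests on a counting theorem: locally optimal cuts with $s$ endpoints inside a region of the graph can be attached to the boundary of that region in only $2^{O(s)}$ ways.
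\end{abstract}

\section{Introduction}

The parameterized complexity of making a graph bipartite by deletions is well understood. Both {\sc Odd Cycle Transversal} (OCT), where $k$ vertices may be deleted, and {\sc Edge Bipartization}, where $k$ edges may be deleted, have single-exponential algorithms~\cite{RSV04,GGHNW06}. They can even be solved in time $2^{O(k)}(n+m)$~\cite{IOY14,RS17}, and they admit randomized polynomial kernels~\cite{KW14}.

Much less is known about {\sc Bipartite Contraction}, where $k$ edges may be contracted. Heggernes, van 't Hof, Lokshtanov, and Paul~\cite{HHLP13} proved that it is fixed parameter tractable, with running time $2^{2^{O(k^2)}}n^{O(1)}$, and asked whether it has a polynomial kernel. Marx, O'Sullivan, and Razgon~\cite{MOR13} made the dependence on the size of the graph almost linear. To our knowledge, the best dependence on $k$ is due to Guillemot and Marx~\cite{GM13}, who gave a randomized $2^{O(k^2)}nm$ time algorithm and a deterministic $2^{O(k^2)}n^{O(1)}$ time algorithm. They asked for a $2^{O(k)}n^{O(1)}$ time algorithm, and repeated the question about kernels.

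In this paper we settle both questions. We show that {\sc Bipartite Contraction} can be solved deterministically in time $2^{O(k)}(n+m)$ (Theorem~\ref{thm:main}), and that it has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$ (Theorem~\ref{thm:kernel}). Thus contraction behaves like deletion with respect to running time, but not with respect to kernelization.

As in~\cite{GM13}, we reduce the problem to finding a cut whose edges have a small spanning forest. We find this cut by dynamic programming over a decomposition in the style of the {\em unbreakable decompositions} of Cygan et al.~\cite{CLPPS19,CKL21}. Kumabe~\cite{K26} recently computed such decompositions for edge cuts in single-exponential time, and used important cuts to enumerate the ways in which a solution can meet a bag. We need a version of these ideas for vertex separators, which we prove directly. To reach linear time we combine it with the chains of minimum cuts used in~\cite{MOR13}.

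The main difficulty lies elsewhere. A partial solution has to remember which boundary vertices are connected to each other by its cut edges, and $k$ vertices have $2^{\Theta(k\log k)}$ partitions. The algebraic methods that usually remove the logarithm apply to problems that ask for few components~\cite{CNPPRW11}, whereas our problem rewards having many. We show instead that only $2^{O(k)}$ partitions can occur, provided that we discard partial solutions that can be improved locally. The proof takes a random member of a family of partial solutions, and conditions it until a potential function stops growing. It then confines the relevant part of the cut to a region containing only half as many endpoints. The conditioning is inspired by spread families~\cite{ALWZ21} and by correlation rounding~\cite{BRS11}, and the region is found by growing balls as in~\cite{LR99}. This argument only bounds the sizes of the tables, and is never carried out by the algorithm.

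\section{Definitions and notation}

Graphs are finite, undirected, and simple. For a vertex set $W$, we write $N(W)$ for the set of vertices outside $W$ that have a neighbor in $W$, and $N[W]=W\cup N(W)$. We call $W$ {\em connected} if $G[W]$ is, and we identify components with their vertex sets. For an edge set $F$, we write $V(F)$ for its set of endpoints. The {\em rank} $r(F)$ is the number of edges in a spanning forest of $(V(F),F)$. The rank is monotone and subadditive, it is additive on edge sets without common endpoints, and $|V(F)|/2\le r(F)\le |V(F)|$.

\begin{observation}
\label{obs:rank}
If $F'\subseteq F$, then $r(F)-r(F')\ge |V(F)\setminus V(F')|/2$.
\end{observation}

\begin{proof}
Consider a component of $(V(F),F)$ with $a\ge2$ vertices, $j$ of which are outside $V(F')$. In $(V(F),F')$ it falls into at least $\min\{j+1,a\}$ components, so its rank drops by at least $\min\{j,a-1\}\ge j/2$.
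\qed
\end{proof}

A {\em coloring} is any assignment of the colors $0$ and $1$ to a set of vertices. An edge is {\em cut} by a coloring $\phi$ if its endpoints have different colors, and {\em bad} if they have the same color. For a coloring $\phi$ of $G$, we write $\delta(\phi)$ for the set of cut edges. The {\em rank} of $\phi$ is $r(\delta(\phi))$, and the {\em cost} of $\phi$ is the rank of its set of bad edges.

An {\em even tie} between two vertices consists of $k+1$ paths of length $2$ between them, with new and distinct internal vertices. An {\em odd tie} is defined in the same way with paths of length $3$. Choosing one edge from each path of a tie gives a forest, and hence a set of rank $k+1$.

\section{{\sc Bipartite Contraction} and the rank of cuts}
\label{sec:reduction}

We start from two known results.

\begin{lemma}[\cite{HHLP13}]
\label{lem:cost}
A graph can be made bipartite by at most $k$ edge contractions if and only if it has a coloring of cost at most $k$. Given such a coloring, it suffices to contract a spanning forest of its bad edges.
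\end{lemma}

\begin{theorem}[\cite{IOY14,RS17}]
\label{thm:oct}
In time $2^{O(k)}(n+m)$ one can find a set of at most $k$ vertices whose deletion makes $G$ bipartite, or conclude that there is none.
\end{theorem}

An instance of {\sc Cheap Cut} consists of a graph $G$, an integer $k$, a set $T$ of at most $k$ vertices, and a coloring $\chi$ of $T$. The task is to extend $\chi$ to a coloring of $G$ of rank at most $k$, if this is possible. This is a form of the {\sc Rank-Cut} problem of~\cite{GM13}, and the next reduction follows~\cite{RSV04,GM13}.

\begin{lemma}
\label{lem:reduction}
If {\sc Cheap Cut} can be solved in time $2^{O(k)}(n+m)$, then so can {\sc Bipartite Contraction}.
\end{lemma}

\begin{proof}
Suppose $G$ has a coloring of cost at most $k$. Deleting all but one vertex from each component formed by the bad edges makes $G$ bipartite. By Theorem~\ref{thm:oct}, we may therefore assume that we have a set $X$ with $|X|\le k$ and a proper coloring $\phi_0$ of $G-X$.

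We build a graph $H$ by replacing each $x\in X$ with two adjacent vertices $x^0$ and $x^1$, and we set $\phi_0(x^i)=i$. An edge $xv$ with $x\in X$ and $v\notin X$ becomes $x^{1-\phi_0(v)}v$. An edge $xy$ inside $X$ becomes $x^0y^1$, for an arbitrary order of its endpoints. Then $\phi_0$ is a proper coloring of $H$.

For a coloring $\phi$ of $G$, let $\phi'(v)=\phi(v)+\phi_0(v)$ for $v\notin X$, and let $\phi'(x^i)=\phi(x)+i$, both modulo $2$. This is a bijection onto the colorings of $H$ that cut all edges $x^0x^1$. An edge of $G$ is bad under $\phi$ exactly when its copy is cut by $\phi'$. Contracting the edges $x^0x^1$ shows that the rank of $\phi'$ is $|X|$ plus the cost of $\phi$. By Lemma~\ref{lem:cost}, it suffices to solve one instance of {\sc Cheap Cut} for each coloring of $X$, with $T=\{x^0,x^1: x\in X\}$ and parameter $k+|X|\le 2k$.
\qed
\end{proof}

Until the end of Section~\ref{sec:algorithm}, let $(G,k,T,\chi)$ be an instance of {\sc Cheap Cut} with $k\ge1$, and let $K=2k$. We assume that every component of $G$ meets $T$, since other components can be colored with a single color. A {\em solution} is an extension of $\chi$ of minimum rank, provided that this minimum is at most $k$. Every solution $\phi$ satisfies $|V(\delta(\phi))|\le K$.

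A {\em region} is a set $W\subseteq V(G)\setminus T$. Note that every component of $G[W]$ has a neighbor in $N(W)$. Let $G_W$ be the graph on $N[W]$ formed by the edges with an endpoint in $W$, and let $\|W\|=|W|+|E(G_W)|$. A {\em $W$-coloring} is a coloring $\phi$ of $N[W]$, and we regard colorings of larger sets as $W$-colorings by restriction. We write $\delta_W(\phi)$ for the set of cut edges of $G_W$. The vertices of $S_W(\phi)=W\cap V(\delta_W(\phi))$ are called {\em active}. We say that $\phi$ is {\em stable} if
\[
|S_W(\phi)\setminus S_W(\psi)|\le 2\,|V(\delta_W(\psi)\setminus\delta_W(\phi))|
\]
for every $W$-coloring $\psi$ that agrees with $\phi$ on $N(W)$. In words, one cannot deactivate many vertices unless the newly cut edges have many endpoints.

\begin{lemma}
\label{lem:stable}
Let $W$ be a region.
\begin{enumerate}
\item[(a)] Every solution is a stable $W$-coloring.
\item[(b)] A stable $W$-coloring is a stable $W'$-coloring for every $W'\subseteq W$.
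\item[(c)] If $\phi$ is a stable $W$-coloring, then every component of the subgraph of $G_W$ induced by a color class meets $N(W)$. In particular, if $\phi$ is constant on $N(W)$, then it is constant on $N[W]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $\psi$ be obtained from a solution $\phi$ by recoloring vertices of $W$, and let $F=\delta(\phi)$ and $F'=\delta(\psi)$. By Observation~\ref{obs:rank},
\begin{align*}
r(F)\le r(F')&\le r(F\cap F')+r(F'\setminus F)\\
&\le r(F)-|S_W(\phi)\setminus S_W(\psi)|/2+|V(F'\setminus F)|.
\end{align*}
For (b), note that a recoloring of $W'$ is also a recoloring of $W$. It has the same newly cut edges, and it deactivates at least as many vertices. For (c), a component that avoids $N(W)$ has a neighbor, and therefore contains an active vertex. Changing the color of the whole component deactivates this vertex and cuts no new edge.
\qed
\end{proof}

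To test stability, and again in Section~\ref{sec:linear}, we use standard facts about minimum cuts~\cite{L73,PQ80} in the following form. Given a family $\mathcal H$ of subsets of a set $V$, possibly with repetitions, the {\em value} of a coloring of $V$ is the number of members of $\mathcal H$ that contain both colors.

\begin{lemma}
\label{lem:flow}
Given $\mathcal H$, a coloring of a subset of $V$, and $t\ge1$, we can compute the minimum value of an extension, or conclude that it exceeds $t$, in time $O(t(|V|+\sum_{e\in\mathcal H}|e|))$. In the first case we can also compute a function $h:V\to\mathbb Z$, and sort $V$ by it, such that:
\begin{enumerate}
\item[(a)] for every integer $i$, the coloring that assigns $1$ exactly to the elements $v$ with $h(v)>i$ has value at most $t$;
\item[(b)] if $h(u)=h(v)$, then $u$ and $v$ have the same color in every extension of minimum value.
\end{enumerate}
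\end{lemma}

\begin{proof}
For each $e\in\mathcal H$, create an arc $e^-e^+$ of capacity $1$, and arcs $ve^-$ and $e^+v$ of infinite capacity for all $v\in e$. Identify the elements precolored $0$ with the source, and those precolored $1$ with the sink. The cheapest cut that induces a given extension has capacity equal to its value, so $t+1$ rounds of flow augmentation suffice.

The minimum cuts are the node sets that contain the source, avoid the sink, and are left by no residual arc. Let the first class consist of the nodes reachable from the source in the residual graph, and the last class of the nodes that can reach the sink. Put the remaining strongly connected components in between, so that no residual arc leads to a later class. Let $h(v)$ be the index of the class of $v$. Every nonempty proper prefix of the classes is a minimum cut, which gives (a). No minimum cut splits a class, which gives (b).
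\qed
\end{proof}

\begin{lemma}
\label{lem:test}
Whether a $W$-coloring $\phi$ with at most $K$ active vertices is stable can be decided in time $2^{O(k)}\|W\|$.
\end{lemma}

\begin{proof}
For each nonempty $S\subseteq S_W(\phi)$ we form a family $\mathcal H$ on $N[W]$. For every $u\in N[W]$, it contains the set consisting of $u$ and the vertices joined to $u$ by an uncut edge of $G_W$. It also contains $K$ copies of $N[v]$ for every $v\in S$. An extension $\psi$ of $\phi|_{N(W)}$ has value less than $|S|/2$ if and only if no vertex of $S$ is active in $\psi$ and $|V(\delta_W(\psi)\setminus\delta_W(\phi))|<|S|/2$. Hence $\phi$ is unstable if and only if such an extension exists for some $S$, and Lemma~\ref{lem:flow} applies.
\qed
\end{proof}

The {\em rooted part} $\rho_W(\phi)$ of a $W$-coloring $\phi$ is the set of edges in those components formed by $\delta_W(\phi)$ that contain a vertex of $N(W)$. The other edges of $\delta_W(\phi)$ cannot share an endpoint with a cut edge outside $G_W$. It is therefore enough for a dynamic program to remember the rooted part, and the next section shows that it can afford to do so.

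\section{Counting the rooted parts of stable colorings}
\label{sec:counting}

This section is devoted to the following theorem.

\begin{theorem}
\label{thm:count}
There is an absolute constant $c$ with the following property. For every region $W$, every coloring of $N(W)$, and every integer $s\ge0$, the stable $W$-colorings that extend this coloring and have at most $s$ active vertices have at most $c^s$ different rooted parts.
\end{theorem}

We use induction on $s$. For $s=0$ the rooted part is empty. Let $s\ge1$, and let $\mathcal F$ be a nonempty family of colorings as in the theorem, with pairwise different rooted parts. We will find a $2^{-O(s)}$ fraction of $\mathcal F$ whose members still have different rooted parts in a common smaller region, where they have at most $s/2$ active vertices. We write $S_\phi=S_W(\phi)$ and $R_\phi=W\cap V(\rho_W(\phi))$, so that $R_\phi\subseteq S_\phi$. Throughout the section,
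\[
\alpha=2^{-150},\qquad \gamma=\alpha^5,\qquad \eta=\alpha/32 .
\]

\subsection{Choosing a subfamily}

For a nonempty subfamily $\mathcal C\subseteq\mathcal F$, draw $\phi$ uniformly from $\mathcal C$. For $u,v\in N[W]$, define
\[
p_v=\Pr[\phi(v)=1],\qquad q_v=\Pr[v\in S_\phi],\qquad d(u,v)=\Pr[\phi(u)\ne\phi(v)].
\]
The function $d$ is a pseudometric, and the distance to the empty set is taken to be infinite. We will often use that $\sum_{v\in W}q_v\le s$, that $|p_u-p_v|\le d(u,v)$, and that
\begin{equation}
\label{eq:edge}
d(u,v)\le q_v\quad\text{whenever $v\in W$ and $u$ is adjacent to $v$.}
\end{equation}
Let $P$ be the set of vertices $v\in W$ with $q_v=1$ and $p_v\in\{0,1\}$. The {\em potential} of $\mathcal C$ is
\[
\Psi(\mathcal C)=|P|+\sum_{v\in W}\Bigl(q_v^2+\frac{q_v^2}{1+p_v}\Bigr).
\]
Note that $0\le\Psi(\mathcal C)\le 3s$. From now on, let $\mathcal C$ be a nonempty subfamily that maximizes $\log_3|\mathcal C|+\Psi(\mathcal C)/\gamma$. Comparing it with $\mathcal F$ gives
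\begin{equation}
\label{eq:large}
|\mathcal F|\le 3^{3s/\gamma}|\mathcal C|.
\end{equation}
The potential is designed to grow whenever we learn something about the color of a vertex that is often active.

\begin{lemma}
\label{lem:gain}
Partition $\mathcal C$ into at most three classes. Let $\mathcal C'$ be the class that contains the random coloring $\phi$, and let $P'$, $p'_v$, and $q'_v$ be defined with respect to $\mathcal C'$. Then $P\subseteq P'$, and
\[
\E\,|P'\setminus P|+\frac1{12}\sum_{v\in W}q_v^2\,\E\,(p'_v-p_v)^2\le\gamma .
\]
\end{lemma}

\begin{proof}
Clearly $P\subseteq P'$. The choice of $\mathcal C$ gives $\Psi(\mathcal C')-\Psi(\mathcal C)\le\gamma\log_3(|\mathcal C|/|\mathcal C'|)$. The expectation of this logarithm is the base-$3$ entropy of the partition, which is at most $1$. Hence $\E\,\Psi(\mathcal C')-\Psi(\mathcal C)\le\gamma$.

Fix $v\in W$ and omit the subscript. Let $a=q/(1+p)$, $x=q'-q$, and $y=a(p'-p)$. Since $\E\,q'=q$ and $\E\,p'=p$, the identity
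\[
\frac{q'^2}{1+p'}=\frac{(x-y)^2}{1+p'}+2aq'-a^2(1+p')
\]
shows that the expected increase of the term of $v$ in $\Psi$ is
\[
\E\Bigl[x^2+\frac{(x-y)^2}{1+p'}\Bigr]\ge\E\Bigl[x^2+\frac{(x-y)^2}{2}\Bigr]\ge\frac{\E\,y^2}{3}\ge\frac{q^2}{12}\,\E\,(p'-p)^2 .
\]
Summing over $v$ proves the lemma.
\qed
\end{proof}

We call the vertices of $N(W)\cup P$ {\em fixed}, and those of $W\setminus P$ {\em free}. A fixed vertex has the same color in all members of $\mathcal C$.

\begin{observation}
\label{obs:light}
Every free vertex $v$ satisfies $q_v\le\gamma$.
\end{observation}

\begin{proof}
Partition $\mathcal C$ according to whether $v$ is inactive, active with color $0$, or active with color $1$. In the last two cases $v\in P'\setminus P$. Now apply Lemma~\ref{lem:gain}.
\qed
\end{proof}

The next lemma is the heart of the proof. It says that the rooted part rarely comes close to a vertex whose color is uncertain.

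\begin{lemma}
\label{lem:far}
Let $z\in W$ with $\alpha/2\le p_z\le1-\alpha/2$. Then
\[
\Pr[d(z,R_\phi)\le\alpha/8]\le 2^{14}\alpha^2 .
\]
\end{lemma}

\begin{proof}
For $v\in N[W]$, let $f(v)=\E[\phi(v)(\phi(z)-p_z)]$ be the covariance of the colors of $v$ and $z$. Then $f$ vanishes on $N(W)$, we have $f(z)=p_z(1-p_z)\ge\alpha/4$, and $|f(u)-f(v)|\le d(u,v)$ for all $u$ and $v$. Partition $\mathcal C$ according to the color of $z$. For this partition,
\[
\E\,(p'_v-p_v)^2=\frac{f(v)^2}{p_z(1-p_z)}\ge4f(v)^2,
\]
so Lemma~\ref{lem:gain} gives $\sum_{v\in W}q_v^2f(v)^2\le3\gamma$.

Suppose that $R_\phi$ contains a vertex $v_0$ with $d(z,v_0)\le\alpha/8$. Then $f(v_0)\ge\alpha/8$. Take a shortest path $v_0v_1\ldots$ from $v_0$ to $N(W)$ in $\rho_W(\phi)$, and let $v_j$ be its first vertex with $f(v_j)\le\alpha/16$. The vertices $v_0,\ldots,v_{j-1}$ belong to $S_\phi$, and by~(\ref{eq:edge}),
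\[
\sum_{i<j}q_{v_i}\ge d(v_0,v_j)\ge f(v_0)-f(v_j)\ge\alpha/16 .
\]
Hence $\sum_{v\in S_\phi}q_vf(v)^2\ge(\alpha/16)^3$. The expectation of the left-hand side over all $\phi\in\mathcal C$ is $\sum_{v\in W}q_v^2f(v)^2\le3\gamma$. By Markov's inequality, the probability in the lemma is at most $3\gamma(16/\alpha)^3\le2^{14}\alpha^2$.
\qed
\end{proof}

\subsection{Halving the number of active vertices}

We now cover the free vertices of $R_\phi$ by three sets with few active vertices. For a set $U$ of free vertices, let $\partial U$ be the set of endpoints of the edges between $U$ and the free vertices outside $U$. Stability enters through the following observation.

\begin{observation}
\label{obs:local}
Let $U$ be a set of free vertices, and let $b$ be a color such that $\Pr[\phi(u)=b]>\gamma$ for all $u\in U$. Then every $\phi\in\mathcal C$ satisfies
\[
|S_\phi\cap U|\le|S_\phi\cap\partial U|+2\,|\{v\in\partial U:\phi(v)\ne b\}| .
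\]
\end{observation}

\begin{proof}
Every fixed neighbor of a vertex $u\in U$ has color $b$, since otherwise $q_u>\gamma$, contradicting Observation~\ref{obs:light}. Let $\psi$ be obtained from $\phi$ by giving all of $U$ the color $b$. A vertex of $U$ that is active in $\psi$ has a neighbor of color $1-b$ outside $U$. This neighbor is free, so the vertex lies in $\partial U$. For the same reason, both endpoints of a newly cut edge lie in $\partial U$, and both have color $1-b$ in $\phi$. The inequality now follows from the stability of $\phi$.
\qed
\end{proof}

The first two sets take care of the vertices whose color is almost certain.

\begin{lemma}
\label{lem:extreme}
For each color $b$ there is a set $U_b$ of free vertices that contains all free $v$ with $\Pr[\phi(v)\ne b]\le\alpha$, and that satisfies $|\partial U_b|\le s/\alpha$ and $\E\,|S_\phi\cap U_b|\le 3s/50$.
\end{lemma}

\begin{proof}
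Let $e_v=\Pr[\phi(v)\ne b]$. For $\theta\in[\alpha,1/4]$, let $U(\theta)$ be the set of free vertices with $e_v\le\theta$. By~(\ref{eq:edge}), every $v\in\partial U(\theta)$ satisfies $|e_v-\theta|\le q_v$. Therefore
\[
\int_\alpha^{1/4}|\partial U(\theta)|\,d\theta\le2s .
\]
Since $\int_\alpha^{1/4}d\theta/\theta>100$, some $\theta$ satisfies $\theta\,|\partial U(\theta)|\le s/50$. Let $U_b=U(\theta)$. Every $v\in\partial U_b$ has $q_v\le\gamma$ and $e_v\le\theta+\gamma$. By Observation~\ref{obs:local},
\[
\E\,|S_\phi\cap U_b|\le(2\theta+3\gamma)|\partial U_b|\le3\theta|\partial U_b|\le3s/50 .
\]
\qed
\end{proof}

Let $M$ be the set of free vertices $v$ with $\alpha<p_v<1-\alpha$. Every other free vertex lies in $U_0\cup U_1$. The third set covers $R_\phi\cap M$. It depends on $\phi$, but only through $O(s)$ bits.

\begin{lemma}
\label{lem:middle}
We can assign a set $U_\phi\supseteq R_\phi\cap M$ of free vertices to every $\phi\in\mathcal C$, using at most $2^{64s/\alpha}$ different sets, such that $|S_\phi\cap U_\phi|\le3|\partial U_\phi|$ for all $\phi$, and $\E\,|\partial U_\phi|\le s/100$.
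\end{lemma}

\begin{proof}
Let $Z$ be a maximal subset of $M$ with all pairwise distances greater than $\eta$. The closed balls of radius $\eta/2$ around the vertices of $Z$ are disjoint. For $z\in Z$, take a shortest path in $G_W$ from $z$ to $N(W)$. Its last vertex is at distance more than $\alpha$ from $z$, so the path leaves the ball around $z$. By~(\ref{eq:edge}), the values $q_v$ of the vertices it visits before first leaving the ball sum to more than $\eta/2$. Hence $|Z|\le2s/\eta=64s/\alpha$.

Let $Z_\phi=\{z\in Z:d(z,R_\phi)\le\eta\}$. For $t\in[\eta,2\eta]$, let $U(\phi,t)$ be the set of free vertices $v$ with $d(v,Z_\phi)\le t$. By the maximality of $Z$, this set contains $R_\phi\cap M$.

Suppose that $v\in\partial U(\phi,t)$. By~(\ref{eq:edge}), we have $|d(v,Z_\phi)-t|\le q_v\le\eta$, and thus $d(v,Z_\phi)\le3\eta$. This implies that $\alpha/2\le p_v\le1-\alpha/2$ and that $d(v,R_\phi)\le4\eta=\alpha/8$. Now choose $t$ uniformly at random, independently of $\phi$. By Lemma~\ref{lem:far}, a given vertex $v$ lies in $\partial U(\phi,t)$ with probability at most $2^{14}\alpha^2\cdot2q_v/\eta=2^{20}\alpha q_v$. So we can fix $t$ such that $\E\,|\partial U(\phi,t)|\le2^{20}\alpha s\le s/100$.

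Let $U_\phi=U(\phi,t)$. This set is determined by $Z_\phi\subseteq Z$. Each of its vertices has $p_v\ge\alpha/2>\gamma$, so Observation~\ref{obs:local} with $b=1$ gives $|S_\phi\cap U_\phi|\le3|\partial U_\phi|$.
\qed
\end{proof}

We can now complete the induction.

\begin{proof}[of Theorem~\ref{thm:count}]
Let $W_\phi=U_0\cup U_1\cup U_\phi$. Every endpoint of an edge of $\rho_W(\phi)$ is fixed or lies in $W_\phi$. By Lemmas~\ref{lem:extreme} and~\ref{lem:middle}, the quantity
\[
|S_\phi\cap U_0|+|S_\phi\cap U_1|+3|\partial U_\phi|
\]
has expectation at most $3s/20$. It is therefore at most $s/2$ for at least half of the members of $\mathcal C$, and we only consider these members. Each of them has at most $s/2$ active vertices in $W_\phi$, and satisfies $|\partial U_\phi|\le s$.

The {\em type} of $\phi$ consists of the set $U_\phi$ and the restriction of $\phi$ to $N(W_\phi)$. Every vertex of $N(W_\phi)$ is fixed or belongs to $\partial U_0\cup\partial U_1\cup\partial U_\phi$. Hence there are at most $2^{64s/\alpha}\,2^{2s/\alpha+s}\le2^{67s/\alpha}$ types.

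Let $\phi$ and $\psi$ have the same type, let $W'=W_\phi=W_\psi$, and suppose that $\rho_{W'}(\phi)=\rho_{W'}(\psi)$. We claim that $\psi$ cuts every edge $e\in\rho_W(\phi)$. This is clear if both endpoints of $e$ are fixed. Otherwise $e$ has an endpoint in $W'$. Follow a path in $\rho_W(\phi)$ from this endpoint towards $N(W)$, until it first leaves $W'$. This shows that $e\in\rho_{W'}(\phi)=\rho_{W'}(\psi)$, and proves the claim. It follows that $\rho_W(\phi)\subseteq\rho_W(\psi)$. By symmetry the two sets are equal, and so $\phi=\psi$.

Thus the members of one type have pairwise different rooted parts in $W'$, and they agree on $N(W')$. They are stable $W'$-colorings by Lemma~\ref{lem:stable}(b). By induction, there are at most $c^{s/2}$ of them. Together with~(\ref{eq:large}), this gives
\[
|\mathcal F|\le2\cdot3^{3s/\gamma}\,2^{67s/\alpha}\,c^{s/2},
\]
which is at most $c^s$ for $c=(2\cdot3^{3/\gamma}\,2^{67/\alpha})^2$.
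\qed
\end{proof}

\section{Solving {\sc Cheap Cut} in single-exponential time}
\label{sec:algorithm}

In Section~\ref{sec:tables} we turn Theorem~\ref{thm:count} into a dynamic program with running time $2^{O(k)}(n+m)^2$. In Section~\ref{sec:linear} we apply this program to small regions only, and obtain linear time.

\subsection{Tables and bags}
\label{sec:tables}

Let $W$ be a region with $|N(W)|\le5K$. A {\em table} for $W$ is a set of stable $W$-colorings, called {\em entries}, each with at most $K$ active vertices, such that:
\begin{enumerate}
\item[(T1)] no two entries agree on $N(W)$ and have the same rooted part;
\item[(T2)] for every solution $\phi$ there is an entry $\psi$ that agrees with $\phi$ on $N(W)$, such that replacing $\phi$ by $\psi$ on $W$ gives a solution.
\end{enumerate}
By Theorem~\ref{thm:count}, a table has at most $2^{5K}c^K$ entries. Our first lemma builds a table from the tables of smaller regions.

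\begin{lemma}
\label{lem:combine}
Let $W$ be a region with $|N(W)|\le5K$, let $B\supseteq N(W)$ be a vertex set, and let $\mathcal T$ be a family of $2^{O(k)}$ colorings of $B$ that contains the restriction of every solution. Given tables for all components of $G[W\setminus B]$, we can compute a table for $W$ in time $2^{O(k)}(\|W\|+|B|)$.
\end{lemma}

\begin{proof}
A {\em candidate} is a $W$-coloring obtained as follows. Choose $\tau\in\mathcal T$. For each component $D$ of $G[W\setminus B]$, choose an entry of its table that agrees with $\tau$ on $N(D)$, such that the chosen entries have at most $K$ active vertices in total.

Let us count the candidates for a fixed $\tau$. If $\tau$ is constant on $N(D)$, then there is at most one choice for $D$, by Lemma~\ref{lem:stable}(c). Otherwise every choice has an active vertex in $D$, because $G_D$ is connected. So there are no candidates if more than $K$ components are of the second kind. In the remaining case, there are at most $2^K$ ways to prescribe positive numbers $s_D$ of active vertices for these components with $\sum_D s_D\le K$. By Theorem~\ref{thm:count}, each of them allows at most $\prod_Dc^{s_D}\le c^K$ choices. Hence we can list all candidates within the stated time.

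We discard the candidates that have more than $K$ active vertices, and then those that are unstable, using Lemma~\ref{lem:test}. Among the remaining candidates with the same colors on $N(W)$ and the same rooted part, we keep one that minimizes $r(\delta_W)$. This ensures (T1).

To prove (T2), let $\phi$ be a solution. Applying (T2) to the components one after the other gives a solution $\phi'$ that agrees with $\phi$ outside $W$ and restricts to a candidate. By Lemma~\ref{lem:stable}(a), this candidate is not discarded. So we keep an entry $\psi$ with the same colors on $N(W)$, the same rooted part $\rho$, and $r(\delta_W(\psi))\le r(\delta_W(\phi'))$. Let $F$ be the set of edges cut by $\phi$ that have no endpoint in $W$. Replacing $\phi$ by $\psi$ on $W$ gives a coloring of rank $r(F\cup\rho)+r(\delta_W(\psi))-r(\rho)$, since the edges of $\delta_W(\psi)\setminus\rho$ share no endpoint with $F\cup\rho$. The same formula with $\phi'$ in place of $\psi$ gives the rank of $\phi'$. The new coloring is therefore a solution.
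\qed
\end{proof}

It remains to find a suitable set $B$, which we call a {\em bag}. We use the bound on important separators, stated for the sets of vertices that they leave reachable.

\begin{theorem}[\cite{M06,CLL09}]
\label{thm:important}
Let $H$ be a graph, $X\subseteq V(H)$, $y\in V(H)\setminus X$, and $t\ge0$. Call a set $A\supseteq X$ admissible if $y\notin N[A]$, $|N(A)|\le t$, and every component of $H[A]$ meets $X$. In time $2^{O(t)}(|V(H)|+|E(H)|)$ one can compute at most $4^t$ admissible sets such that every admissible set is contained in one of them.
\end{theorem}

The exchange step in the next proof is the one used to construct lean tree decompositions~\cite{BD02,CKL21}.

\begin{lemma}
\label{lem:bag}
Let $W$ be a nonempty region with $|N(W)|\le5K$. In time $2^{O(k)}\|W\|$ we can compute a set $B$ with $N(W)\subsetneq B\subseteq N[W]$ and a family $\mathcal T$ of $2^{O(k)}$ colorings of $B$, such that $\mathcal T$ contains the restriction of every solution, and every component of $G[W\setminus B]$ has at most $3K$ neighbors.
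\end{lemma}

\begin{proof}
We work in $G_W$. Pick any $v\in W$, and let $X=N(W)\cup\{v\}$. For every $X'\subseteq X$ with $|X'|\le3K$, add a new vertex $y$ adjacent to $X\setminus X'$, and apply Theorem~\ref{thm:important} to $X'$ and $y$ with $t=3K-|X'|$. Let $\mathcal U$ consist of the sets $A\setminus X$, over all $X'$ and all returned sets $A$. Then $|\mathcal U|=2^{O(k)}$, and every $U\in\mathcal U$ satisfies $U\subseteq W\setminus X$ and $|N(U)|\le3K$.

Let $A_0$ and $A_1$ be the color classes of a solution in $G_W$. The sets $N(A_0)$ and $N(A_1)$ are disjoint and consist of endpoints of cut edges, so $|N(A_0)|+|N(A_1)|+|X|\le6K+1$. Hence $|N(A_b)|+|A_b\cap X|\le3K$ for some $b$. By Lemma~\ref{lem:stable}, the set $A_b$ is admissible for $X'=A_b\cap X$. Thus $A_b\subseteq X\cup U$ for some $U\in\mathcal U$.

We will find a set $B$ with $|B\cap N[U]|\le3K$ for all $U\in\mathcal U$. We can then let $\mathcal T$ consist of the colorings of $B$ that have a color class inside $X\cup(B\cap U)$ for some $U\in\mathcal U$. We start with $B=N[W]$. We maintain that $X\subseteq B\subseteq N[W]$, and that every component of $G[W\setminus B]$ has at most $3K$ neighbors.

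Suppose that $Q=B\cap N[U]$ has more than $3K$ vertices for some $U\in\mathcal U$. In $G_U$, compute a maximum family of disjoint paths from $N(U)$ to $Q$. By Menger's theorem, we also obtain a set $C$ that consists of one vertex from each path and separates $N(U)$ from $Q$. Note that $|C|\le|N(U)|\le3K$. Let $L$ be the set of vertices of $G_U-C$ that cannot be reached from $N(U)\setminus C$. Then $L\subseteq U$, $N(L)\subseteq C$, and $Q\subseteq L\cup C$. We replace $B$ by $B'=(B\setminus L)\cup C$. This set contains $X$, agrees with $B$ outside $N[U]$, and satisfies $B'\cap N[U]=C$.

Let $D'$ be a component of $G[W\setminus B']$. If $D'$ meets $L$, then $D'\subseteq L$ and $N(D')\subseteq C$. Otherwise $D'$ lies in a component $D$ of $G[W\setminus B]$, and
\[
N(D')\subseteq(N(D)\setminus L)\cup(C\cap D).
\]
For $x\in C\cap D$, the part of its path that comes after $x$ lies in $L$ and ends in $B$. It therefore contains a vertex of $N(D)\cap L$. As the paths are disjoint, $|C\cap D|\le|N(D)\cap L|$, and so $|N(D')|\le|N(D)|\le3K$.

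Each step takes time $O(K\|W\|)$. We first go through $\mathcal U$ once, performing the step wherever it applies. Each step adds at most $3K$ vertices, so afterwards $B$ has at most $6K|\mathcal U|$ vertices in $\bigcup_{U\in\mathcal U}N[U]$. Every further step decreases this number. Hence there are $2^{O(k)}$ steps in total.
\qed
\end{proof}

\begin{lemma}
\label{lem:quadratic}
A table for a nonempty region $W$ with $|N(W)|\le5K$ can be computed in time $2^{O(k)}\|W\|^2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:bag}, recurse on the components of $G[W\setminus B]$, and apply Lemma~\ref{lem:combine}. Every bag contains a vertex of its region, so there are at most $|W|$ calls.
\qed
\end{proof}

Given a table for $V(G)\setminus T$, we can solve the instance by trying all entries that are consistent with $\chi$. So Lemma~\ref{lem:quadratic} already yields a single-exponential algorithm.

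\subsection{Layerings and linear time}
\label{sec:linear}

We speed up the algorithm in two ways. We replace processed regions by small equivalent ones, as in recursive understanding~\cite{CCHPP16}, and we bound the depth of the recursion by $2^{O(k)}$.

Let $W$ be a region and let $Y\subseteq W$. Suppose that, if there is a solution, then some solution has no active vertex in $W\setminus Y$. Consider the finest equivalence relation on $Y\cup N(W)$ in which the neighborhood of each component of $G[W\setminus Y]$ lies in a single class. To {\em reduce $W$ to $Y$}, we delete $W\setminus Y$, order each class arbitrarily, and join consecutive vertices by even ties. The new vertices are counted as part of $W$. Every component of the new graph still meets $T$.

\begin{observation}
\label{obs:reduce}
The reduced instance has a solution if and only if the original one does. Every solution of the reduced instance lifts to a solution of the original one that has the same colors on all common vertices.
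\end{observation}

\begin{proof}
A coloring of the reduced graph of rank at most $k$ gives tied vertices the same color. Giving each deleted component the color of its neighbors then yields a coloring of the original graph of no larger rank. Conversely, a solution with no active vertex in $W\setminus Y$ is constant on each class, so it yields a coloring of the reduced graph of the same rank.
\qed
\end{proof}

Given a table for $W$, property (T2) allows us to take for $Y$ the set of vertices that are active in some entry. We call this {\em compressing} $W$. It takes time $2^{O(k)}\|W\|$, and it leaves a region of size $2^{O(k)}$, where the bound does not depend on $W$.

For a function $h:N[W]\to\mathbb Z$ and an integer $i$, let $h_i$ be the coloring that assigns $1$ exactly to the vertices $v$ with $h(v)>i$. We call $h$ a {\em layering} of $W$ if every $h_i$ has at most $K$ active vertices in $W$. A vertex of $W$ is {\em covered} by $h$ if it is active in some $h_i$, that is, if it has a neighbor with a different value. A layering of $W$ restricts to a layering of every subset of $W$.

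For a region $W$ with $|N(W)|\le3K$ we define a list $\mathcal L(W)$ of layerings. For every coloring of $N(W)$ and every $Q\subseteq N(W)$, we apply Lemma~\ref{lem:flow} with $t=K$ to the closed neighborhoods in $G_W$ of the vertices of $W\cup Q$. Whenever the minimum value is at most $K$, we add the function $h$ to the list. The list is nonempty because of the constant colorings, and it has at most $4^{3K}$ members.

As in the treewidth reduction of~\cite{MOR13}, a cut has to pay for entering the part of a region that is not covered by these chains of minimum cuts.

\begin{lemma}
\label{lem:depth}
Let $W_1\supseteq\cdots\supseteq W_{K+1}$ be connected regions with at most $3K$ neighbors each. Suppose that, for every $j\le K$, no layering in $\mathcal L(W_j)$ covers a vertex of $W_{j+1}$. Then no solution has an active vertex in $W_{K+1}$.
\end{lemma}

\begin{proof}
Suppose that a solution $\phi$ has such a vertex. By Lemma~\ref{lem:stable}, $\phi$ is not constant on any of the sets $N(W_j)$. Let $\phi_{K+1}=\phi$. For $j=K,\ldots,1$, obtain $\phi_j$ from $\phi_{j+1}$ by recoloring $W_j$ so as to minimize $|V(\delta(\phi_j))|$. Then $\phi_j$ agrees with $\phi$ on $N(W_j)$. Since $W_j$ is connected, $\phi_j$ has an active vertex in $W_j$.

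Up to an additive constant, the minimization in step $j$ is one of the problems solved in the definition of $\mathcal L(W_j)$. The set $Q$ consists of the vertices of $N(W_j)$ that are not incident with a cut edge outside $G_{W_j}$, and the minimum value is at most $|V(\delta(\phi_{j+1}))|\le K$. The coloring $\phi_{j+1}$ has an active vertex in $W_{j+1}$, and this vertex is not covered. By Lemma~\ref{lem:flow}(b), $\phi_{j+1}$ is not a minimizer. So every step decreases the number of endpoints of cut edges. After $K$ steps there are none left, which contradicts the fact that $\phi_1$ has an active vertex.
\qed
\end{proof}

We now have all the ingredients for the main lemma of this section.

\begin{lemma}
\label{lem:linear}
{\sc Cheap Cut} can be solved in time $2^{O(k)}(n+m)$.
\end{lemma}

\begin{proof}
We describe a recursive procedure that replaces a region by one of size $2^{O(k)}$. Its input is a connected region $W$ with $|N(W)|\le3K$ such that $G_W$ has not been modified yet, a counter $j$, and a list $\mathcal L$ of layerings of $W$. Each layering is stored together with the vertices sorted by it.

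\medskip\noindent{\em Step 1.} Suppose that $\mathcal L$ is empty. If $j=K$, reduce $W$ to the empty set and return. Otherwise set $\mathcal L=\mathcal L(W)$ and increase $j$ by one.

\medskip\noindent{\em Step 2.} Remove a layering $h$ from $\mathcal L$. Let $Y$ be the set of vertices of $W$ that it covers, and define the {\em layers} $L_i=\{v\in W\setminus Y:h(v)=i\}$. Different layers are not adjacent. A neighbor of $L_i$ in $W$ is a covered vertex of value $i$, so it is active in $h_{i-1}$ or $h_i$. Hence $|N(L_i)|\le5K$.

For each nonempty layer $L_i$, compute $B$ and $\mathcal T$ by Lemma~\ref{lem:bag}. Call the procedure on every component of $G[L_i\setminus B]$, with counter $j$ and the restriction of $\mathcal L$. After these calls, every component of $G[L_i\setminus B]$ has size $2^{O(k)}$ and at most $3K$ neighbors. Compute their tables by Lemma~\ref{lem:quadratic}, compute a table for $L_i$ by Lemma~\ref{lem:combine}, and compress $L_i$.

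\medskip\noindent{\em Step 3.} In the graph as it was before Step~2, let $\lambda(v)=\max\{h(u):u\in N[v]\cap W\}$, and let $W_{\le i}=\{v\in W:\lambda(v)\le i\}$. A neighbor $u\in W$ of $W_{\le i}$ satisfies $h(u)\le i<\lambda(u)$, so it is active in $h_i$. Hence $|N(W_{\le i})|\le4K$. Moreover, $W_{\le i}$ is not adjacent to any later layer. It is the union of $W_{\le i-1}$, the layer $L_i$, and the vertices $v\in Y$ with $\lambda(v)=i$. There are at most $2K$ such vertices $v$, since each of them is active in $h_{i-1}$ or $h_i$.

Go through the values $i$ that $h$ takes on $W$ in increasing order. When $i$ is reached, $W_{\le i-1}$ and $L_i$ have already been compressed, so the current version of $W_{\le i}$ has size $2^{O(k)}$. Compute a table for it by Lemma~\ref{lem:quadratic}, and compress it. After the last value, all of $W$ has been compressed.

\medskip
We call the procedure on every component of $G-T$, with $j=0$ and an empty list. Afterwards all components of $G-T$ have size $2^{O(k)}$. We compute their tables, and apply Lemma~\ref{lem:combine} with $B=T$ and $\mathcal T=\{\chi\}$ to solve the reduced instance. Finally, we lift the solution back through the reductions.

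Two steps need justification. When Step~1 reduces $W$ to the empty set, the $K$ regions for which lists were created on the current branch satisfy, together with $W$, the hypothesis of Lemma~\ref{lem:depth} in the input graph. By Observation~\ref{obs:reduce}, every solution of the current instance lifts to a solution of the input instance, so it has no active vertex in $W$. For the same reason, the family $\mathcal T$ in Step~2 still contains the restriction of every solution after the recursive calls.

The layers and components in one call are disjoint, and there are at most $|W|$ of each. Apart from its recursive calls, a call therefore takes time $2^{O(k)}\|W\|$. Every level of the recursion uses up one layering, and at most $K$ lists are created on any branch, so the depth is at most $K4^{3K}+1$. The regions at one level are disjoint subsets of the input graph, and their sizes sum to $O(n+m)$. The time bound follows.
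\qed
\end{proof}

Lemmas~\ref{lem:reduction} and~\ref{lem:linear} together give our main result.

\begin{theorem}
\label{thm:main}
{\sc Bipartite Contraction} can be solved by a deterministic algorithm in time $2^{O(k)}(n+m)$. For a yes-instance, the algorithm also finds the edges to contract.
\end{theorem}

\section{Ruling out a polynomial kernel}

We use the cross-composition theorem of Bodlaender, Jansen, and Kratsch.

\begin{theorem}[\cite{BJK14}]
\label{thm:cross}
Let $L$ be an NP-hard language and let $\Pi$ be a parameterized problem. Consider a polynomial-time equivalence relation on the instances of $L$ under which the instances of size at most $\sigma$ form $\sigma^{O(1)}$ classes. Suppose that any $t$ equivalent instances of size at most $\sigma$ can be transformed in polynomial time into an instance of $\Pi$ with parameter $(\sigma+\log t)^{O(1)}$, which is a yes-instance if and only if at least one of them is. Then $\Pi$ has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
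\end{theorem}

The {\sc Max Cut} problem asks whether a graph has a coloring that cuts at least $\ell$ edges, and is NP-complete~\cite{GJS76}. We place instances of this problem in series, as was done for directed cut problems in~\cite{CKPPW14}. The gadget uses the fact that a cycle whose edges are all bad has rank one less than its length.

\begin{theorem}
\label{thm:kernel}
{\sc Bipartite Contraction} parameterized by $k$ has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{theorem}

\begin{proof}
We may restrict {\sc Max Cut} to instances in which $\ell$ is at most the number $\mu$ of edges. Call two instances equivalent if they have the same $\mu$ and $\ell$. Let $H_1,\ldots,H_t$ be the graphs of $t$ equivalent instances, and let $k=8\mu-\ell$.

The graph $G$ contains vertices $s_0,\ldots,s_t$ and the vertices of all graphs $H_i$, but none of their edges. We join $s_0$ and $s_t$ by an odd tie. For every $i$ and every ordered pair $(x,y)$ with $xy\in E(H_i)$, we add a new cycle $c_1c_2\ldots c_6$ with {\em anchors}
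\[
(a_1,\ldots,a_6)=(s_{i-1},\,x,\,s_{i-1},\,s_i,\,y,\,s_i).
\]
We join $c_j$ to $a_j$ by an even tie if $j$ is odd, and by an odd tie if $j$ is even. This takes polynomial time.

A coloring of cost at most $k$ gives equal colors to the ends of every even tie, and different colors to the ends of every odd tie. Conversely, if the ends of a tie are colored in this way, then its paths can be colored without bad edges. In such a coloring $\phi$, an edge of one of the cycles is bad exactly when the anchors of its endpoints have different colors.

Suppose that $\phi(s_{i-1})\ne\phi(s_i)$, and by symmetry that $\phi(s_{i-1})=0$. The cycle of a pair $(x,y)$ of $H_i$ has $2+2\phi(x)+2(1-\phi(y))$ bad edges. Their rank equals their number, except when $\phi(x)=1$ and $\phi(y)=0$, in which case all six edges are bad and the rank is $5$. The two cycles of an edge $xy$ therefore contribute $7$ if $\phi(x)\ne\phi(y)$, and $8$ otherwise. Since the cycles are disjoint, the bad edges in the cycles of $H_i$ have rank $8\mu$ minus the number of edges of $H_i$ cut by $\phi$.

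If $G$ has a coloring of cost at most $k$, then $s_0$ and $s_t$ have different colors, and so do $s_{i-1}$ and $s_i$ for some $i$. By the above, at least $\ell$ edges of $H_i$ are cut. Conversely, take a coloring of some $H_i$ that cuts at least $\ell$ edges. Give color $0$ to $s_0,\ldots,s_{i-1}$ and to $H_1,\ldots,H_{i-1}$, and give color $1$ to $s_i,\ldots,s_t$ and to $H_{i+1},\ldots,H_t$. Color the cycles and the ties so that no tie has a bad edge. Only the cycles of $H_i$ contain bad edges, so the cost is at most $k$. The result now follows from Lemma~\ref{lem:cost} and Theorem~\ref{thm:cross}.
\qed
\end{proof}

\section{Concluding remarks}

The constant $c$ given by our proof of Theorem~\ref{thm:count} is astronomically large, and we have not tried to optimize it. It would be interesting to know whether {\sc Bipartite Contraction} can be solved in time $c^kn^{O(1)}$ for a small constant $c$, as OCT can.

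We do not prove that the exponential dependence on $k$ is necessary. The reduction from {\sc Edge Bipartization} noted in~\cite{HHLP13} preserves the parameter, so a $2^{o(k)}n^{O(1)}$ time algorithm for our problem would give one for that problem too. Such algorithms have traditionally been excluded using the Exponential Time Hypothesis, but refutations of this hypothesis have recently been announced; see the discussion in~\cite{K26}. Finally, Theorem~\ref{thm:kernel} leaves open whether {\sc Bipartite Contraction} has a polynomial Turing kernel.

\end{document}
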